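\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\MI}{\mathcal{M}_{(\varphi_i)_{i\in I}}}

\begin{document}

\title[A short proof of the robust FTAP]{A Short Proof of the Model-free
Fundamental Theorem of Asset Pricing and the Super-Replication Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acciaio, Beiglb\"ock, Penkner and Schachermayer established a
\emph{Fundamental Theorem of Asset Pricing} and a \emph{Super-Replication
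Theorem} for a discrete-time market without reference measure, in which an
option of super-linear growth can be bought. We give a short proof of both.
The theorems of Hahn--Banach and Riesz are applied once, on the compact cube
$[0,\infty]^T$, and monotone convergence shows that the resulting probability
is a martingale measure consistent with the option prices. No tightness,
uniform integrability or weak convergence is needed. The options may be merely
lower semi-continuous, with no upper bound on their growth.
\end{abstract}

\maketitle

\section{Introduction}

A stock is traded at finitely many dates, an arbitrary family of options on it
can be bought at time zero, and no probabilistic model is given. Two basic
questions arise in such a market.
\begin{itemize}
\item[(Q1)] Is absence of arbitrage equivalent to the existence of a martingale
measure consistent with the option prices?
\item[(Q2)] Is the cost of super-replicating a further claim on every path equal
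to its largest expectation under these measures?
\end{itemize}
Davis and Hobson \cite{DH} found that the answer to (Q1) can be negative.
Acciaio, Beiglb\"ock, Penkner and Schachermayer \cite{ABPS} proved that, under
natural growth conditions, both answers are positive as soon as one convex option
of super-linear growth is on offer. The purpose of this note is to simplify the
proof of their result.

The argument in \cite{ABPS} has three stages. Finitely many constraints are
treated by separation in a weighted space of continuous functions; this gives a
measure on the Stone--\v{C}ech compactification of the path-space, whose singular
part is then removed. All constraints are reached by showing that the resulting
sets of measures are weakly compact, using Prokhorov's theorem and a uniform
integrability estimate. Finally, semi-continuous claims and attainment are
handled by an approximation as in \cite{BHP}. Two later approaches give versions
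of the result, under somewhat different hypotheses, within more general theories.
Cheridito, Kupper and Tangpi \cite{CKT} apply representation theorems for
increasing convex functionals to the super-replication price on a weighted space,
subject to a condition of tightness type. Burzoni, Frittelli, Hou, Maggis and
Ob{\l}\'oj \cite{BFHMO} start from their pointwise arbitrage theory, which
involves analytic and projective sets.

When the path-space is compact none of this is necessary: as noted at the end of
\cite[Section 2]{ABPS}, the Hahn--Banach theorem then suffices (see also Riedel
\cite{Ri} for one period). We show that this easy argument also settles the
general case. We apply it only to bounded functions on $[0,\infty]^T$, and reach
the actual payoffs from below. For a suitable super-linear function $m$ of the
path and each relevant zero-cost payoff $\psi$, this gives
\[
\int (m+\lambda\psi)\,d\pi\ \le\ \text{cost of super-replicating }m,
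\qquad\lambda\ge0 .
\]
Taking $\lambda=0$ shows that there is no mass at infinity. Letting
$\lambda\to\infty$ gives the price constraints and the martingale property.

\subsection*{Fundamental Theorem of Asset Pricing}

The setting is that of \cite{ABPS}. Fix $T\in\N$ and $x_0=S_0>0$. On
$\Omega=\R_+^T=[0,\infty)^T$ let $S_t(x)=x_t$, and let $(\F_t)_{t=0}^T$ be the
filtration generated by $S$. The interest rate is zero. Options with payoffs
$\varphi_i:\Omega\to\R$, indexed by an arbitrary set $I$, can be bought at
price $0$.

\begin{definition}[Trading strategies]
Let $\h$ be the set of all $\Delta=(\Delta_t)_{t=0}^{T-1}$ with
$\Delta_t:\R_+^t\to\R$ Borel (so $\Delta_0$ is a constant), and write
$(\Delta\cdot x)_t=\sum_{s=0}^{t-1}\Delta_s(x_1,\dots,x_s)(x_{s+1}-x_s)$.
A \emph{portfolio} is a function
\begin{equation}\label{portfolio}
f(x)=\sum_{n=1}^N a_n\varphi_{i_n}(x)+(\Delta\cdot x)_T,
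\qquad N\in\N,\ a_n\ge0,\ i_n\in I,\ \Delta\in\h .
\end{equation}
The portfolios form a convex cone, denoted by $\C$.
\end{definition}

We write $\MI$ for the set of Borel probabilities $\pi$ on $\Omega$ under which
$(S_t)_{t=0}^T$ is a martingale and $\int\varphi_i\,d\pi\le0$ for all $i\in I$.

\begin{definition}[Arbitrage]
A portfolio $f$ is a \emph{model-independent arbitrage} if $f(x)>0$ for every
$x\in\Omega$. It is a \emph{uniform arbitrage} if $\inf_\Omega f>0$.
\end{definition}

\begin{theorem}[FTAP]\label{ftap}
Let $g:\R_+\to\R$ be continuous and convex with $g(y)/y\to\infty$ as
$y\to\infty$, and put $m(x)=\sum_{t=1}^Tg(x_t)$. Suppose that $0\in I$ and
$\varphi_0(x)=g(x_T)$, and that every $\varphi_i$ is lower semi-continuous
(l.s.c.) with
\begin{equation}\label{growth}
\lim_{\|x\|\to\infty}\frac{\varphi_i(x)^-}{m(x)}=0 .
\end{equation}
The following statements are equivalent.
\begin{itemize}
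\item[(i)] No portfolio is a model-independent arbitrage.
\item[(i$'$)] No portfolio is a uniform arbitrage.
\item[(ii)] $\MI\ne\emptyset$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.3]{ABPS}, where the $\varphi_i$ are in addition
continuous (hence so is $g$) and satisfy $\varphi_i^+=O(m)$ at infinity.
Condition (i$'$) also appears in \cite{CKT,BFHMO}.

\subsection*{Robust Super-Replication}

The \emph{super-replication price} of a function $\Phi:\Omega\to\R$ is
\[
p^R(\Phi)=\inf\{d\in\R:\ d+f\ge\Phi\text{ on $\Omega$ for some }f\in\C\},
\]
where $\inf\emptyset=\infty$. The next statement contains
\cite[Theorem 1.4]{ABPS}.

\begin{theorem}[Super-Replication]\label{srt}
In the setting of Theorem~\ref{ftap}, suppose that $\MI\neq\emptyset$. If
$\Phi:\Omega\to\R$ is upper semi-continuous and $\Phi(x)^+/m(x)\to0$ as
$\|x\|\to\infty$, then
\[
p^M(\Phi):=\sup_{\pi\in\MI}\int\Phi\,d\pi=p^R(\Phi),
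\]
and the supremum is attained.
\end{theorem}

\subsection*{Connection with the Problem of Moments}

The ingredients of the proof are classical. Controlling one function at infinity
by another is the idea behind Choquet's adapted spaces \cite{Ch}. Kemperman
\cite[Section 2]{Ke} characterized the solvability of an arbitrary system of
moment inequalities for l.s.c.\ functions on a locally compact space, under such
a domination condition. His theorem is the closest abstract precedent, and
Proposition~\ref{key} below should be regarded as a variant of it. The calendar
spread in Lemma~\ref{calendar} is taken from \cite{ABPS}, with a small
modification, and the super-replication price is the central functional in
\cite{CKT} as well. What this note adds is the short route through these ideas.

None of the results just mentioned is assumed. Besides elementary probability
and measure theory, we use three textbook facts, in which $K$ is a compact metric
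space.
\begin{itemize}
\item \emph{Hahn--Banach.} Every real-valued sublinear functional on a real
vector space dominates a linear functional.
\item \emph{Riesz.} A positive linear functional $L$ on $C(K)$ with $L(1)=1$ is
integration against a Borel probability on $K$.
\item \emph{Baire.} An l.s.c.\ function $K\to(-\infty,\infty]$ is the pointwise
limit of an increasing sequence in $C(K)$.
\end{itemize}

\subsection*{Organization of the paper}

Theorem~\ref{ftap} is proved in Section~\ref{sec:ftap} and Theorem~\ref{srt} in
Section~\ref{sec:srt}. Section~\ref{sec:ram} comments on the hypotheses and is
not needed for the proofs.

\section{Fundamental Theorem of Asset Pricing}\label{sec:ftap}

Call $F:\Omega\to\R$ \emph{coercive} if it is l.s.c.\ and $F(x)\to\infty$ as
$\|x\|\to\infty$. Coercive functions are bounded from below. The growth
conditions enter through the following observation.

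\begin{remark}\label{coercive}
Since $g$ is bounded from below and super-linear, $m(x)/\|x\|\to\infty$ as
$\|x\|\to\infty$. If $\psi$ is l.s.c.\ and $\psi^-/m\to0$ at infinity, then
\[
m+\lambda\psi\ \text{ is coercive for every }\lambda\ge0,
\]
because $m+\lambda\psi\ge m/2$ outside a bounded set.
\end{remark}

The implication (i)$\Rightarrow$(i$'$) is trivial. For (ii)$\Rightarrow$(i), a
standard localization takes the place of the results of \cite{JS} quoted in
\cite{ABPS}.

\begin{proof}[Proof of Theorem~\ref{ftap}, \textup{(ii)$\Rightarrow$(i)}]
Let $\pi\in\MI$. By Jensen's inequality,
$\int g(x_t)\,d\pi\le\int\varphi_0\,d\pi\le0$ for all $t$, so $m\in L^1(\pi)$. As
$m+\varphi_i$ is bounded from below and $\int\varphi_i\,d\pi\le0$, each
$\varphi_i$ is integrable as well.

Suppose that the portfolio \eqref{portfolio} is strictly positive. Put
$Y=\sum_n a_n\varphi_{i_n}$ and $V_t=\E_\pi[Y\mid\F_t]+(\Delta\cdot S)_t$, so
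that $V_T>0$ a.s. For $t<T$ and $k\in\N$ let
$A_k=\{|\Delta_t|+|(\Delta\cdot S)_t|\le k\}\in\F_t$. Then
$\mathbf 1_{A_k}V_{t+1}$ is integrable and
$\E_\pi[\mathbf 1_{A_k}V_{t+1}\mid\F_t]=\mathbf 1_{A_k}V_t$. Since the sets $A_k$
cover $\Omega$, $V_{t+1}>0$ a.s.\ implies $V_t>0$ a.s. Backward induction gives
$0<V_0=\sum_na_n\int\varphi_{i_n}\,d\pi\le0$, a contradiction.
\end{proof}

For the converse we first check that $m$ can be super-replicated at finite cost.

\begin{lemma}[Calendar spread]\label{calendar}
We have $p^R(m)<\infty$.
\end{lemma}

\begin{proof}
Let $\gamma(y)$ be the right derivative of $g$ at $y\vee1$. (The cut-off allows
for $g'(0)=-\infty$, as happens for $y\log y$.) With
$c=\max_{0\le y\le 1}\{g(y)-g(1)-\gamma(1)(y-1)\}\ge0$, the tangent inequality
for $g$ at the point $y\vee1$ gives
\[
g(y)\le c+g(z)-\gamma(y)(z-y),\qquad y,z\ge0 .
\]
Take $y=x_t$, $z=x_T$ and sum over $t=1,\dots,T$. This yields
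\begin{equation}\label{spread}
m(x)\le Tc+T\varphi_0(x)+(\Delta^g\cdot x)_T,
\qquad\text{where }\ \Delta^g_t=-\sum_{s=1}^t\gamma(x_s).
\end{equation}
As $\gamma$ is monotone, $\Delta^g\in\h$. Hence $p^R(m)\le Tc$.
\end{proof}

The pricing measure is now obtained in a single step.

\begin{proposition}\label{key}
If there is no uniform arbitrage, then there is a Borel probability $\pi$ on
$\Omega$ such that
\begin{equation}\label{dominated}
\int F\,d\pi\le p^R(F)\qquad\text{for every coercive }F .
\end{equation}
\end{proposition}

\begin{proof}
Let $K=[0,\infty]^T$, a compact metrizable space. For $h\in C(K)$ write $p^R(h)$
for $p^R(h|_\Omega)$. Then
\[
\min h\le p^R(h)\le\max h .
\]
The upper bound comes from the zero portfolio. The lower bound holds because
$d+f\ge h$ on $\Omega$ implies $d\ge d+\inf_\Omega f\ge\min h$. So $p^R$ is
real-valued on $C(K)$, and it is sublinear since $\C$ is a convex cone. By
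Hahn--Banach there is a linear functional $L\le p^R$ on $C(K)$. From
$L(\pm h)\le\max(\pm h)$ we get $\min h\le L(h)\le\max h$. By Riesz, $L$ is
integration against a probability $\pi$ on $K$.

Let $F$ be coercive, and set $F=\infty$ on $K\setminus\Omega$. The extension is
l.s.c.\ on $K$, so there are $h_n\in C(K)$ with $h_n\uparrow F$. (If $F$ is
continuous on $\Omega$, one can simply take $h_n=F\wedge n$.) By monotone
convergence,
\[
\int_K F\,d\pi=\lim_n L(h_n)\le\sup_n p^R(h_n)\le p^R(F).
\]
For $F=m$ the right-hand side is less than $\infty$ by Lemma~\ref{calendar}.
Hence $\pi(K\setminus\Omega)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ftap}, \textup{(i$'$)$\Rightarrow$(ii)}]
Take $\pi$ from Proposition~\ref{key}. By \eqref{dominated} and
Lemma~\ref{calendar}, $m$ is $\pi$-integrable, and therefore so are
$S_1,\dots,S_T$. Let $\psi$ be either one of the options $\varphi_i$, or
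\begin{equation}\label{gain}
\psi(x)=u(x_1,\dots,x_t)(x_{t+1}-x_t),\qquad 0\le t<T,\quad u\in C_b(\R_+^t).
\end{equation}
In both cases $\psi$ belongs to $\C$ and satisfies the hypotheses of
Remark~\ref{coercive}. Adding $\lambda\psi$ to a super-hedge of $m$ costs
nothing, so \eqref{dominated} gives
\[
\int(m+\lambda\psi)\,d\pi\le p^R(m+\lambda\psi)\le p^R(m)<\infty,
\qquad\lambda>0 .
\]
Thus $\psi$ is integrable. Dividing by $\lambda$ and letting $\lambda\to\infty$,
we find $\int\psi\,d\pi\le0$.

For $\psi=\varphi_i$ this is the price constraint. Using $\pm u$ in \eqref{gain},
we see that the finite signed measure
$A\mapsto\int\mathbf 1_A(x_1,\dots,x_t)(x_{t+1}-x_t)\,d\pi$ on $\R_+^t$
annihilates $C_b(\R_+^t)$. It is therefore zero, which is the martingale
property. Hence $\pi\in\MI$.
\end{proof}

\section{Super-Replication Theorem}\label{sec:srt}

As in \cite{ABPS}, we add a short position in $\Phi$ to the market. Because
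Theorem~\ref{ftap} admits l.s.c.\ options, no approximation of $\Phi$ is
required, and duality and attainment follow together.

\begin{proof}[Proof of Theorem~\ref{srt}]
By Remark~\ref{coercive}, $m-\Phi$ is bounded from below. So $p^R(\Phi)<\infty$
by Lemma~\ref{calendar}. Moreover, $\int\Phi\,d\pi\in[-\infty,\infty)$ is well
defined for $\pi\in\MI$, since $m\in L^1(\pi)$.

Fix $p\in\R$ and enlarge the market by the option $p-\Phi$, which is l.s.c.\ and
satisfies \eqref{growth}. The portfolios of the new market are $a(p-\Phi)+f$ with
$a\ge0$ and $f\in\C$. None with $a=0$ is a uniform arbitrage, because
$\MI\ne\emptyset$. Scaling to $a=1$, we see that the new market has a uniform
arbitrage exactly when $\inf_\Omega(p+f-\Phi)>0$ for some $f\in\C$, that is, when
$p^R(\Phi)<p$. Theorem~\ref{ftap}, applied to the new market, therefore reads
\[
p\le p^R(\Phi)\quad\Longleftrightarrow\quad
\int\Phi\,d\pi\ge p\ \text{ for some }\pi\in\MI .
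\]
As $p$ was arbitrary, $p^M(\Phi)=p^R(\Phi)$. If this value is finite, the choice
$p=p^R(\Phi)$ provides a maximizer. If it is $-\infty$, every $\pi\in\MI$ is a
maximizer.
\end{proof}

\section{Ramifications}\label{sec:ram}

\begin{remark}[Smaller classes of strategies]
The only strategies used to construct $\pi$ are the bounded continuous ones and
$\Delta^g$ from \eqref{spread}. Both theorems therefore remain true, with the
same proofs, when $\h$ is replaced by any linear subspace containing these.
\end{remark}

\begin{remark}[Real-valued prices]
The proofs also apply to $\Omega=\R^T$ and a convex $g:\R\to\R$ with
$g(y)/|y|\to\infty$ as $|y|\to\infty$. One takes $K=[-\infty,\infty]^T$, and in
Lemma~\ref{calendar} one takes $c=0$ and lets $\gamma$ be the right derivative
of $g$.
\end{remark}

\begin{remark}[The remaining growth condition]
Condition \eqref{growth} cannot be relaxed to $\varphi_i^-=O(m)$. Let $T=1$,
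$S_0=1$ and $g(y)=y^2-2$, and consider the options $\varphi_0=g$,
$\varphi_1=-g$ and $\varphi_2(y)=(y-1)^+$. The only martingale measure with
$\int\varphi_2\,d\pi\le0$ is $\delta_1$, and $\varphi_1(1)>0$. Hence
$\MI=\emptyset$. Yet there is no arbitrage. Every portfolio has the form
$f(y)=a(y^2-2)+b(y-1)^++\Delta_0(y-1)$ with $a\in\R$. The inequality $f(1)>0$
forces $a<0$, and then $f(y)\to-\infty$ as $y\to\infty$. The step of the proof
that fails here is the coercivity of $m+\lambda\varphi_1$ for $\lambda\ge1$.
\end{remark}

\end{document}
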